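\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{rema}[prop]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\H{\mathbb H}
\def\S{\mathbb S}
\def\tr{\operatorname{tr}}
\def\tD{\widetilde D}
\def\tL{\widetilde L}
\def\tR{\widetilde R}

\begin{document}

\title[The hyperbolic Gauss--Bonnet--Chern mass]{Failure of the positive mass and Penrose conjectures for the hyperbolic Gauss--Bonnet--Chern mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weighted Alexandrov--Fenchel inequalities yield Penrose inequalities for the Gauss--Bonnet--Chern mass of asymptotically hyperbolic graphs. Ge, Wang and Wu conjectured that positivity of this mass, the Penrose inequality and their rigidity statements hold on every asymptotically hyperbolic manifold whose modified Gauss--Bonnet curvature $\tL_k$ is nonnegative. We disprove each part of this conjecture for all $2\le k<n/2$, even under the stronger assumption that $\tL_1,\dots,\tL_k$ are all nonnegative. Under this assumption the mass functional can be prescribed to take any real value on $\cosh r$, by a $C^1$-small change of an anti-de Sitter--Schwarzschild metric outside any given compact set.
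\end{abstract}

\maketitle

\section{Introduction}

Let $(\H^n,b)$ be hyperbolic space, with $b=dr^2+\sinh^2r\,g_{\S}$, and let $\omega_{n-1}=|\S^{n-1}|$. For a closed hypersurface $\Sigma$ with normalized mean curvatures $H_j$, put
\[
\mathcal P_k(\Sigma)=\frac1{2^k}\left(\Big(\frac{|\Sigma|}{\omega_{n-1}}\Big)^{\frac n{k(n-1)}}+\Big(\frac{|\Sigma|}{\omega_{n-1}}\Big)^{\frac{n-2k}{k(n-1)}}\right)^k .
\]
The weighted Alexandrov--Fenchel inequality
\begin{equation}\label{AF}
\frac1{2^k\omega_{n-1}}\int_\Sigma\cosh r\,H_{2k-1}\,d\mu\ \ge\ \mathcal P_k(\Sigma)
\end{equation}
is due to de Lima and Gir\~ao \cite{dLG} for $k=1$ and star-shaped mean convex $\Sigma$, and to Ge, Wang and Wu \cite{GWW3} for $k<n/2$ and horospherically convex $\Sigma$. It has since been developed in several directions. Hu, Li and Wei \cite{HLW} treated all orders, and Wu \cite{Wu} allowed general convex weights on static convex hypersurfaces. See \cite{BH,Xu} for recent results.

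The motivation for \eqref{AF} is a question about mass. On a Riemannian manifold $(M^n,g)$ set $\tR_{ijls}=R_{ijls}+g_{il}g_{js}-g_{is}g_{jl}$ and
\[
\widetilde P^{ijls}=\frac1{2^k}\,\delta^{i_1\cdots i_{2k-2}\,i\,j}_{j_1\cdots j_{2k}}\,
\tR_{i_1i_2}{}^{j_1j_2}\cdots\tR_{i_{2k-3}i_{2k-2}}{}^{j_{2k-3}j_{2k-2}}\,g^{j_{2k-1}l}g^{j_{2k}s}.
\]
The modified Gauss--Bonnet curvature is $\tL_k=\widetilde P^{ijls}\tR_{ijls}$. In particular $\tL_1=\mathrm{Scal}+n(n-1)$. The metric $g$ is \emph{asymptotically hyperbolic of order $\tau$} if, in a chart at infinity, $e=g-b$ and its first two $b$-covariant derivatives are $O(e^{-\tau r})$.

Let $V$ lie in the span of $V_0=\cosh r$ and $V_i=x_i\sinh r$, where $x\in\S^{n-1}$. Suppose that $\tau>n/(k+1)$ and that $V_0\tL_k$ is integrable. By \cite{GWW3}, the limit
\begin{equation}\label{mass}
\mathcal M_k(V)=\frac{(n-2k)!}{2^{k-1}(n-1)!\,\omega_{n-1}}\lim_{r\to\infty}\int_{S_r}\big(V\bar\nabla_se_{jl}-e_{jl}\bar\nabla_sV\big)\widetilde P^{ijls}\nu_i\,d\mu
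\end{equation}
exists and is independent of the chart, up to an isometry of $\H^n$. The \emph{Gauss--Bonnet--Chern mass} $m_k^{\H}$ is the infimum of $\mathcal M_k(V)$ over the functions $V=\cosh\operatorname{dist}(o,\cdot)$, $o\in\H^n$.

For graphs with $\tL_k\ge0$ the mass is nonnegative. If the graph has a horizon $\Sigma$, the mass is at least the left side of \eqref{AF}. These facts were proved in \cite{DGS} for $k=1$ and in \cite{GWW3} for general $k$. The model examples are
\begin{equation}\label{model}
g_m=\frac{d\rho^2}{1+\rho^2-2m\rho^{2-n/k}}+\rho^2g_{\S},\qquad \rho=\sinh r,\quad m\ge0 .
\end{equation}
Here $g_0=b$ on $M_0=\R^n$. For $m>0$ the metric lives on the exterior $M_m$ of its horizon $\Sigma$, and $m_k^\H=m^k=\mathcal P_k(\Sigma)$. This led to the following statement in the introduction of \cite{GWW3}.

\medskip
\noindent\textbf{Conjecture} (Ge--Wang--Wu). \emph{Let $k<n/2$. Let $(M^n,g)$ be complete and asymptotically hyperbolic of order $\tau>n/(k+1)$, with $V_0\tL_k$ integrable and $\tL_k\ge0$. Then $m_k^\H\ge0$, with equality only for $\H^n$. If $M$ has a horizon boundary $\Sigma$, then $m_k^\H\ge\mathcal P_k(\Sigma)$, with equality only for \eqref{model}.}
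\medskip

For $k=1$, positivity is the hyperbolic positive mass theorem \cite{Wang,CH,HKLZ}, and a proof of the three-dimensional Penrose inequality is given in the preprint \cite{OA}. For $k\ge2$ the evidence consists of the graph case and of analogous results for asymptotically flat graphs and conformally flat metrics \cite{GWW1,GWW2}. The positive mass theorem for conformally flat metrics in \cite{GWW2} assumes that the Gauss--Bonnet curvatures of \emph{all} orders $j\le k$ are nonnegative. We show that the conjecture fails even under the corresponding stronger assumption.

\begin{theo}\label{main}
Let $2\le k<n/2$, $m\ge0$, $\mu\in\R$ and $\varepsilon>0$, and let $\mathcal C\subset M_m$ be compact. There is a smooth complete metric $g$ on $M_m$ with the following properties.
\begin{enumerate}
\item $g=g_m$ on $\mathcal C$, and $\|g-g_m\|_{C^1(M_m,g_m)}<\varepsilon$.
\item $g$ is asymptotically hyperbolic of order $n/k$, and $V_0\tL_k$ is integrable.
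\item For every $j=1,\dots,k$, we have $\tL_j\ge0$ everywhere and $\tL_j>0$ outside a compact set.
\item Every coordinate sphere other than $\partial M_m$ is strictly mean convex.
\item $\mathcal M_k(V_0)=\mu$ and $\mathcal M_k(V_i)=0$ for $1\le i\le n$.
\end{enumerate}
\end{theo}

By (5), $m_k^\H=\mu$ if $\mu\ge0$. If $\mu<0$, then $\mathcal M_k(\cosh\operatorname{dist}(o,\cdot))\le\mu$ for every $o$. By (4) and the maximum principle, $\partial M_m$ is the only closed minimal hypersurface when $m>0$. Choosing $\mu<0$, $\mu=0$ and $\mu=m^k$ gives the following.

\begin{coro}
Let $2\le k<n/2$. Among metrics with $\tL_1,\dots,\tL_k\ge0$, and in particular with $\mathrm{Scal}\ge-n(n-1)$:
\begin{enumerate}
\item the positive mass conjecture fails on $\R^n$;
\item the Penrose inequality fails for outermost, totally geodesic, round horizons of every area;
\item both rigidity statements fail.
\end{enumerate}
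\end{coro}

\begin{rema}
For $m>0$ our metric equals the graph \eqref{model} on an arbitrarily large neighbourhood of the horizon, and \eqref{AF} is an equality for that horizon. What fails outside the class of graphs is therefore the lower bound of the mass by the weighted curvature integral, and no improvement of \eqref{AF} can repair it. We do not treat the asymptotically flat conjecture of \cite{GWW1}.
\end{rema}

The proof has two parts. Far out in the end, $\tL_j$ is to leading order the radial derivative of a flux $\rho^nH_j(\beta)$, where $\beta$ measures how far the coordinate spheres are from having the shape operator they have in $\H^n$. We move $\beta$ slowly to a position where $H_1,\dots,H_{k-1}>0>H_k$. This makes the mass negative, at the price that $\tL_k$ is negative in a compact region.

We then repair this defect with two superposed oscillations. A tangential one gives the spheres a large intrinsic curvature, and a much faster radial one couples to it. The polarizations are chosen so that the coupling first appears at order $k$. It therefore raises $\tL_k$ and has a negligible effect on $\tL_1,\dots,\tL_{k-1}$.

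The use of fast oscillations to prescribe curvature is known for the scalar curvature, which it can only lower; see \cite{Lo} and the convex integration schemes of \cite{ART,Wan}. Proposition \ref{evol} below is a pointwise form of the known splitting of the Lovelock action along a foliation \cite{My,TZ}. We write it in the language of double forms, as in \cite{La}.

The paper is arranged as follows. Section 2 fixes notation. Section 3 derives an evolution equation for the Gauss--Bonnet curvatures along a foliation. Section 4 constructs the end and computes its mass, and Section 5 constructs the oscillations. Theorem \ref{main} is proved in Section 6.

\section{Preliminaries}

Throughout, $2\le k<n/2$ and
\[
d=n-1,\qquad \tau=\frac nk>2,\qquad c_j=\frac{(n-1)!}{(n-2j)!}.
\]

A double form of type $(p,q)$ is a section of $\Lambda^pT^*\otimes\Lambda^qT^*$. Double forms are multiplied by taking the wedge product in each factor, and those of types $(p,p)$ form a commutative algebra. Symmetric $2$-tensors, which we identify with self-adjoint endomorphisms, have type $(1,1)$. Curvature tensors have type $(2,2)$, with $R=\frac12g^2$ on the unit sphere. Powers of tensors are taken in this algebra, and matrix powers are written $a^{(l)}$.

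For $\omega$ of type $(p,p)$ and an orthonormal basis $(e_i)$, let
\[
\langle\omega\rangle=\sum_{i_1<\dots<i_p}\omega(e_{i_1},\dots,e_{i_p};e_{i_1},\dots,e_{i_p}),
\]
and extend this linearly to sums of forms of different types. Then $\tR=R+\frac12g^2$ and $\tL_j=2^j\langle\tR^j\rangle$.

On a $d$-dimensional space with metric $\gamma$, and for symmetric $a$ and $w$, we have
\begin{equation}\label{alg}
\langle\gamma\omega\rangle=(d-p)\langle\omega\rangle,\qquad
\langle a^l\rangle=l!\,\sigma_l(a),\qquad
\langle wa^l\rangle=l!\sum_{i=0}^l(-1)^i\sigma_{l-i}(a)\tr(w\,a^{(i)}).
\end{equation}
The last formula is the derivative of the second, written with the Newton tensor. With $H_j=\sigma_j/\binom dj$ it follows that
\begin{equation}\label{alg2}
\langle\gamma^{j-1}a^j\rangle=c_jH_j(a),\qquad \langle\gamma^ja^j\rangle=(n-2j)c_jH_j(a).
\end{equation}

Now let $g=dr^2+\gamma_r$ on a product of an interval and a $d$-manifold. Let $h=\frac12\partial_r\gamma$ be the second fundamental form of the leaves and $W$ their intrinsic curvature tensor. Let $D$ and $\tD$ be the covariant exterior derivatives on a leaf, acting on the first and on the second factor. Both annihilate $\gamma$ and $W$.

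A dot denotes the $r$-derivative in which the first factor is transported by the flow of $\partial_r$ and the second by parallel transport. Then
\begin{equation}\label{dots}
\dot\gamma=h,\qquad \dot W=-D\tD h,\qquad
\frac1{\sqrt{\det\gamma}}\,\partial_r\big(\sqrt{\det\gamma}\,\langle\omega\rangle\big)=\langle\dot\omega+h\omega\rangle .
\end{equation}
The second formula holds because the variation of the connection form is $-\tD h$. The third holds because $\langle\omega\rangle$ times the volume form is the top-degree form $\gamma^{d-p}\omega/(d-p)!$.

\begin{lemm}\label{split}
Let $\mathcal K=W+\frac12\gamma^2-\frac12h^2$ and $\mathcal N=\gamma-\dot h$. Then
\[
\langle\tR^j\rangle=\big\langle\mathcal K^j+j\mathcal K^{j-1}\mathcal N+j(j-1)\mathcal K^{j-2}Dh\,\tD h\big\rangle .
\]
As an endomorphism, $\mathcal N=I-\partial_rh-h^{(2)}$, where $h$ is the shape operator.
\end{lemm}

\begin{proof}
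The Gauss, Codazzi and Riccati equations give
\[
\tR=\mathcal K\pm\big((1\otimes dr)Dh+(dr\otimes1)\tD h\big)+(dr\otimes dr)\mathcal N .
\]
Expand the $j$-th power. Terms that contain $dr$ in only one factor have zero trace.
\end{proof}

In particular, for $g=(1+\rho^2-\rho^2\psi(\rho))^{-1}d\rho^2+\rho^2g_\S$ we have $\mathcal K=\frac12\psi\gamma^2$ and $\mathcal N=(\psi+\frac12\rho\psi')\gamma$. Hence
\begin{equation}\label{radial}
\tL_j=c_j\,\rho^{1-n}\,\frac{d}{d\rho}\big(\rho^n\psi^j\big).
\end{equation}

\section{A general evolution equation along a foliation}

We keep the notation of Section 2 and put $\beta=\gamma-h$. For a commuting variable $\xi$ let $q(\xi)=W+\gamma\xi-\frac12\xi^2$. Using formal integration of polynomials, define
\[
\Theta_j=j\int_0^\beta q^{j-1}d\xi,\qquad
Z_j=j(j-1)\int_0^\beta(\beta-\xi)\,q^{j-2}d\xi,
\]
\[
S_j=W^j+jW^{j-1}\beta+j\int_0^\beta(\beta-\xi)\,q^{j-1}d\xi+\gamma Z_j .
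\]

\begin{prop}\label{evol}
For $1\le j\le k$,
\begin{equation}\label{ev}
\langle\tR^j\rangle=\frac1{\sqrt{\det\gamma}}\,\partial_r\big(\sqrt{\det\gamma}\,\langle\Theta_j\rangle\big)+\langle S_j\rangle-\langle D\tD Z_j\rangle .
\end{equation}
The last term is the divergence of a vector field on the leaf.
\end{prop}

\begin{proof}
Write $q=q(\beta)$. In Lemma \ref{split} we have $\mathcal K=q$, $\mathcal N=\beta+\dot\beta$ and $Dh\,\tD h=D\beta\,\tD\beta$. Put
\[
Y=j(j-1)\int_0^\beta q^{j-2}d\xi,\qquad Y_1=j(j-1)\int_0^\beta\xi\,q^{j-2}d\xi .
\]
By \eqref{dots}, $\dot W=D\tD\beta$ and $\dot\gamma=\gamma-\beta$. Therefore
\begin{align*}
\dot\Theta_j&=jq^{j-1}\dot\beta+Y\,D\tD\beta+(\gamma-\beta)Y_1,\\
D\tD Z_j&=D(\tD\beta\;Y)=Y\,D\tD\beta-j(j-1)q^{j-2}D\beta\,\tD\beta .
\end{align*}
Substituting these into Lemma \ref{split} gives
\[
\langle\tR^j\rangle=\langle\dot\Theta_j+h\Theta_j\rangle-\langle D\tD Z_j\rangle
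+\big\langle q^j-(\gamma-\beta)\Theta_j\big\rangle+\big\langle j\beta q^{j-1}-(\gamma-\beta)Y_1\big\rangle .
\]
Regard the expressions in the last two brackets as polynomials in $\beta$. The first equals $W^j$ at $\beta=0$ and has derivative $\Theta_j$. The second vanishes at $\beta=0$ and has derivative $jq^{j-1}+Y_1=jW^{j-1}+\gamma Y$. Their sum is therefore $S_j$, and \eqref{ev} follows from \eqref{dots}.

Finally, the trace commutes with covariant differentiation, so $\langle D\omega\rangle$ is a divergence for every $\omega$ of type $(p-1,p)$.
\end{proof}

\section{An end with prescribed mass}

\subsection{The profiles}
On the union of two open hemispheres $U=\{x\in\S^d:x_1\ne0\}$, the function $x_2$ has no critical point. Let
\[
\mathbf e=\frac{\nabla x_2}{|\nabla x_2|},\qquad E=I-d\,\mathbf e\otimes\mathbf e .
\]
Then $\tr E=0$ and
\begin{equation}\label{Hj}
H_j(pI+uE)=(p+u)^{j-1}\big(p-(j-1)u\big).
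\end{equation}
Let $u_*=2/(2k-3)$, so that $(k-2)u_*<1<(k-1)u_*\le2$. By \eqref{Hj} there is $c_0>0$ such that
\begin{equation}\label{c0}
H_j(pI+uE)\ge c_0\quad\text{for }0\le j<k,\quad 1-\tfrac1{4k}\le p\le3,\quad-\tfrac12\le u\le u_* .
\end{equation}
On the other hand, $H_k(I+u_*E)<0$. We can therefore choose $\chi\in C_c^\infty(U;[0,1])$, depending only on $|x_1|$, such that the function
\[
\mathfrak a(\vartheta)=\frac1{\omega_{n-1}}\int_{\S^d}H_k\big((1+\vartheta)I+\chi u_*E\big)
\]
satisfies
\begin{equation}\label{sign}
\mathfrak a(0)<0<\mathfrak a(2).
\end{equation}
Choose also $\chi_1,\chi_2\in C_c^\infty(U;[0,1])$ with $\chi_1=1$ on $\operatorname{supp}\chi$ and $\chi_2=1$ near $\operatorname{supp}\chi_1$.

Fix a smooth nondecreasing function $\varsigma$ with $\varsigma=0$ on $(-\infty,0]$ and $\varsigma=1$ on $[1,\infty)$. For $L\ge1$, $v_0>0$ and $\vartheta\in[0,2]$ define
\begin{gather*}
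p(t)=1-\frac{e^{-t}}{4k}+\vartheta\,\varsigma(t-L-6),\qquad
F(t)=\frac{u_*}\tau\,\varsigma\Big(\frac{t-3}L\Big),\qquad u=\tau F-F',\\
B=pI+\chi uE,\qquad \mathcal B_j=(\partial_t+n-j\tau)H_j(B),\\
\varphi_1=\varsigma(t-2)\,\varsigma(L+4-t)\,\chi_1,\qquad
\varphi_2=\varsigma(t)\,\varsigma(L+6-t)\,\chi_2,\qquad v=v_0\varphi_1^k .
\end{gather*}
Note that $\varphi_2=1$ near $\operatorname{supp}\varphi_1$.

\begin{lemm}\label{profile}
One can fix $v_0$ and $L$ so that, for all $t\ge0$, $x\in\S^d$ and $\vartheta\in[0,2]$,
\[
\mathcal B_j\ge c_0\quad(1\le j<k),\qquad
\mathcal B_k+(n-k-2)v-\binom{k-1}2\partial_tv\ \ge\ \frac{c_0}8e^{-t}.
\]
\end{lemm}

\begin{proof}
For large $L$ we have $-\frac12\le u\le u_*$ and $|u'|\le C/L$, and $u'$ is supported in $[3,L+3]$. Since $\partial_pH_j=jH_{j-1}$, inequality \eqref{c0} gives, for $1\le j\le k$,
\[
\partial_tH_j(B)\ge jc_0p'-\frac{C}{L}\,\chi\,1_{[3,L+3]}(t),
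\]
with $C$ independent of $L$. For $j<k$ we have $n-j\tau>2$, and the first claim follows once $C/L\le c_0$.

For $j=k$ we have $n-k\tau=0$ and $kc_0p'\ge\frac14c_0e^{-t}$. Moreover $\partial_tv\le0$ outside $2\le t\le3$. Choose $v_0$, independently of $L$, so that $\binom{k-1}2\partial_tv\le\frac18c_0e^{-3}$. Then choose $L$ so that also $C/L\le v_0$. Since $n-k-2\ge1$ and $v=v_0$ on $[3,L+3]\times\operatorname{supp}\chi$, the second claim follows.
\end{proof}

From now on these profiles are fixed. Constants in $O(\cdot)$ may depend on them, but not on $\vartheta$ or on the parameters $\eta$ and $T$ introduced next.

\subsection{The metric}
Let $\eta>0$ be small and let $T$ be large. Put
\[
\rho=\sinh r=e^{T+t},\qquad \kappa=\sqrt{1+\rho^{-2}},\qquad \delta=\eta e^{-\tau t},
\]
so that $b=\kappa^{-2}dt^2+\rho^2g_\S$. Define
\[
\psi=2\mathfrak m\,\rho^{-\tau},\qquad
\mathfrak m=\big(1-\varsigma(t+1)\big)m+\varsigma(t+1)\,\eta e^{\tau T}p(t).
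\]
For large $T$ the function $\mathfrak m$ is nonnegative and nondecreasing. It equals $m$ for $t\le-1$. We have $\psi=O(\eta)$ for $t\ge-1$, and $\psi=2\delta p$ for $t\ge0$.

For a field $\Lambda(t,x)$ of traceless symmetric endomorphisms of $T\S^d$, set
\begin{equation}\label{gL}
g[\Lambda]=\frac{dt^2}{\kappa^2-\psi}+\rho^2g_\S\big(e^{2\Lambda}\,\cdot\,,\cdot\big).
\end{equation}
Our first approximation is $g[\Lambda_0]$, where $\Lambda_0=\delta\,\chi F E$.

\begin{lemm}\label{back}
For $t\ge0$ and $1\le j\le k$, the metric $g[\Lambda_0]$ satisfies
\[
\langle\tR^j\rangle=c_j\delta^j\big(\mathcal B_j+O(\delta+\rho^{-2})\big).
\]
\end{lemm}

\begin{proof}
Write $\mathfrak e=\delta+\rho^{-2}$. The shape operator of the spheres is
\[
h=\sqrt{\kappa^2-\psi}\,(I+\partial_t\Lambda_0)=\kappa\big(I-\delta B+O(\delta\mathfrak e)\big),
\]
and this expansion may be differentiated. Their curvature is $W=\frac12\rho^{-2}\gamma^2+O(\delta\rho^{-2})$. Using $\kappa\,\partial_t\kappa=-\rho^{-2}$ we find
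\begin{equation}\label{blocks}
\mathcal K=\gamma\,\delta B+O(\delta\mathfrak e),\qquad
\mathcal N=(\partial_t+2)(\delta B)+O(\delta\mathfrak e),\qquad Dh=O(\delta\rho^{-1}).
\end{equation}
Lemma \ref{split} and \eqref{alg2} now give
\[
\langle\tR^j\rangle=c_j\big((n-2j)+2j+\partial_t\big)H_j(\delta B)+O(\delta^j\mathfrak e),
\]
which is the claim.
\end{proof}

\begin{lemm}\label{masslem}
The metric $g[\Lambda_0]$ is asymptotically hyperbolic of order $n/k$, the function $V_0\tL_k$ is integrable, and
\[
\mathcal M_k(V_0)=\eta^ke^{nT}\mathfrak a(\vartheta),\qquad\mathcal M_k(V_i)=0\quad(1\le i\le n).
\]
\end{lemm}

\begin{proof}
The decay is clear from \eqref{gL}. For large $t$ we have $\mathcal B_k=O(e^{-t})$, and $\rho^n\delta^k=\eta^ke^{nT}$ is constant. So Lemma \ref{back} gives the integrability.

Use a $b$-orthonormal frame in which the index $0$ is radial and $\alpha,\alpha'$ are tangential. Up to errors $o(\delta)$,
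\[
e_{00}=2\delta p,\qquad e_{0\alpha}=0,\qquad e_{\alpha\alpha'}=2(\Lambda_0)_{\alpha\alpha'},\qquad
\bar\nabla_{\alpha'}e_{\alpha0}=e_{00}\delta_{\alpha\alpha'}-e_{\alpha\alpha'} .
\]
Also $\partial_rV=V+o(\rho)$.

In \eqref{mass} we have $i=0$, so the index $j$ is tangential. If $l$ and $s$ are both tangential, then $\widetilde P^{0jls}$ contains a factor $Dh$, and by \eqref{blocks} these terms contribute $o(\rho\delta^k)$. The remaining terms add up to
\[
V\,\widetilde P^{0\alpha0\alpha'}\big(e_{00}\delta_{\alpha\alpha'}-\partial_te_{\alpha\alpha'}\big)+o(\rho\delta^k)
=2\delta V\,\widetilde P^{0\alpha0\alpha'}B_{\alpha\alpha'}+o(\rho\delta^k).
\]
By the definition of $\widetilde P$, together with \eqref{blocks} and \eqref{alg2},
\[
\widetilde P^{0\alpha0\alpha'}B_{\alpha\alpha'}=2^{k-2}\langle\mathcal K^{k-1}B\rangle+o(\delta^{k-1})=2^{k-2}c_k\delta^{k-1}H_k(B)+o(\delta^{k-1}).
\]
Therefore
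\[
\mathcal M_k(V)=\frac{\eta^ke^{nT}}{\omega_{n-1}}\int_{\S^d}\Big(\lim_{\rho\to\infty}\frac V\rho\Big)H_k\big((1+\vartheta)I+\chi u_*E\big).
\]
By \eqref{Hj}, the last factor depends only on $|x_1|$. So the integral vanishes for $V=V_i$ with $i\geq 1$.
\end{proof}

\section{Raising the $k$-th Gauss--Bonnet curvature}

Let $\mathcal I=[0,L+6]$. The following proposition supplies the terms involving $v$ in Lemma \ref{profile}.

\begin{prop}\label{raise}
For every small $\eta>0$ and all sufficiently large $T$ there is a smooth traceless symmetric field $\Lambda_1$, supported in $\mathcal I\times U$, such that $g=g[\Lambda_0+\Lambda_1]$ satisfies, on $\mathcal I\times\S^d$,
\begin{align}
\langle\tR^j\rangle&=c_j\delta^j\big(\mathcal B_j+O(\eta)\big)\qquad(1\le j<k),\label{goal1}\\
\langle\tR^k\rangle&=c_k\delta^k\Big(\mathcal B_k+(n-k-2)v-\binom{k-1}2\partial_tv+O(\eta)\Big),\label{goal2}
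\end{align}
and $|g-b|+|\bar\nabla g|=O(\eta)$.
\end{prop}

We first choose the polarizations. On $\R^{d-1}$ let $X$ be the generator of the rotations of the $e_1e_2$-plane, and let $w=e_1\otimes e_1-e_2\otimes e_2$. Then $[X,[X,w]]=-4w$. We write $y\odot y'=y\otimes y'+y'\otimes y$.

\begin{lemm}\label{matrices}
There is a traceless symmetric matrix $a$ on $\R^{d-1}$ such that
\begin{equation}\label{wa}
\langle wa^l\rangle=0\quad(0\le l<k),\qquad\langle w(-a)^k\rangle=k! .
\end{equation}
If $k\ge3$, one can arrange in addition that $a=[J,\tilde a]$, where $\tilde a$ is traceless and symmetric, and $J$ is a skew matrix commuting with $X$ and $w$.
\end{lemm}

\begin{proof}
By \eqref{alg}, it suffices to have $\tr(w\,a^{(l)})=0$ for $l<k$ and $\tr(w\,a^{(k)})=1$. For $k=2$ we have $d-1\ge3$, and we take $a=e_1\odot e_3$.

Let $k\ge3$, and let $2\nu$ be the even number in $\{k-1,k\}$. Since $d-1\ge2k-1\ge k+2$, there is a subspace $\mathbb C^\nu\subset\R^{d-1}$ orthogonal to $e_1$ and $e_2$. Let $J$ be multiplication by $\sqrt{-1}$ on this subspace, and let $A_0(\zeta_1,\dots,\zeta_\nu)=(\bar\zeta_1,2\bar\zeta_2,\dots,\nu\bar\zeta_\nu)$. Extend both by zero.

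The symmetric matrix $A_0$ has the distinct eigenvalues $\pm1,\dots,\pm\nu$ on $\mathbb C^\nu$. Choose $k-1$ of them, $\mu_1,\dots,\mu_{k-1}$, with unit eigenvectors $y_i$, and put $\pi_i=\prod_{l\ne i}(\mu_i-\mu_l)^{-1}$. By Lagrange interpolation,
\[
\sum_i\pi_i\mu_i^l=0\quad(0\le l<k-2),\qquad\sum_i\pi_i\mu_i^{k-2}=1 .
\]
Define
\[
y_\pm=\sum_{\pm\pi_i>0}|\pi_i|^{1/2}y_i,\qquad a=A_0+e_1\odot y_++e_2\odot y_- .
\]
The vectors $e_1$ and $e_2$ lie in different blocks of $a$. The Schur complement formula gives
\[
\sum_{l\ge0}(a^{(l)})_{11}\,\xi^l=\Big(1-\sum_{l\ge0}\ \sum_{\pi_i>0}|\pi_i|\,\mu_i^l\,\xi^{l+2}\Big)^{-1}.
\]
The same formula holds for the entry $22$, with the sum over $\pi_i<0$. The two series therefore differ by $\xi^k+O(\xi^{k+1})$, as required.

Finally, $[J,[J,A_0]]=-4A_0$ and $[J,[J,e_i\odot y_\pm]]=-e_i\odot y_\pm$ for $i=1,2$. Hence $\tilde a$ exists.
\end{proof}

\begin{proof}[Proof of Proposition \ref{raise}]
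Fix $\eta$. We introduce parameters $\alpha_0\to0$, $N\to\infty$, $\lambda\to\infty$ and $T\to\infty$. They are chosen in this order, each depending on the preceding ones.

\smallskip
\emph{Step 1: a homogeneous model.}
Freeze $x\in\operatorname{supp}\chi_2$. All choices below are smooth in $x$, and all estimates are uniform in $x$.

On $\mathcal I\times\R_z\times\R^{d-1}_y$ identify $\mathbf e$ with $\partial_z$, and let $\ell=\sqrt{1-2\delta p}$. For a curve $\Gamma(t)$ of traceless symmetric matrices on $\R^{d-1}$, consider
\begin{equation}\label{hom}
\hat g=\ell^{-2}dt^2+\gamma,\qquad
\gamma=e^{2t}\exp\big(2\Lambda_0(t,x)+2e^{NzX}\,\Gamma(t)\,e^{-NzX}\big).
\end{equation}
The matrix $\Lambda_0$ is scalar on $\R^{d-1}$, so it commutes with the other summand.

Each leaf is homogeneous under translations in $y$ and screw motions in $z$, and its volume form is $e^{dt}\,dz\,dy$. The last term of \eqref{ev} is therefore constant on the leaf. It is also the divergence of a vector field that is independent of $y$ and periodic in $z$, so it vanishes. Thus
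\begin{equation}\label{ode}
\langle\tR^j\rangle=\ell\,(\partial_t+d)\langle\Theta_j\rangle+\langle S_j\rangle .
\end{equation}

When $\Gamma=0$ the leaves are flat, and we write $\beta_0$ for the corresponding $\beta$. It equals $b_0I$ on $\R^{d-1}$, where $b_0=O(\eta)$ in $C^1(\mathcal I)$. In this case the computation of Lemma \ref{back} applies with $\rho^{-2}$ replaced by $0$, and it shows that \eqref{ode} equals $c_j\delta^j(\mathcal B_j+O(\eta))$.

Put
\[
\alpha=\alpha_0\varphi_1,\qquad A=C_*v_0\,\alpha_0^{-k}e^{2t}\delta^k\varphi_2,
\]
where $C_*=C_*(n,k)>0$ is fixed below. For $\Gamma=AN^{-2}w$, the level sets of $z$ in a leaf have second fundamental form $O(N^{-1})$. By the Gauss and Riccati equations, the curvature of the leaf, read in the frame rotating with $e^{NzX}$, tends as $N\to\infty$ to
\begin{equation}\label{Winf}
W_\infty=4A\,\gamma_{zz}^{-1}\,(\mathbf e\otimes\mathbf e)\,w .
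\end{equation}
Here tensors are written in an orthonormal frame, and $\gamma_{zz}=e^{2t}(1+O(\eta))$. Note that $W_\infty^2=0$. By \eqref{alg} and \eqref{wa},
\[
\mathcal U:=\frac{\langle W_\infty\gamma^{k-2}(-\ell\alpha a)^k\rangle}{n-2k}
=\frac{4A\,\ell^k\alpha^k}{(n-2k)\gamma_{zz}}\cdot\frac{k!\,(d-k-2)!}{(d-2k)!}.
\]
This does not depend on $\alpha_0$. We choose $C_*$ so that, in $C^1(\mathcal I)$,
\begin{equation}\label{U}
\mathcal U=c_k\delta^k\big(v+O(\eta)\big)\ \text{ if }k\ge3,\qquad
\mathcal U=2c_2\delta^2\big(v+O(\eta)\big)\ \text{ if }k=2 .
\end{equation}

\smallskip
\emph{Step 2: the model for $k\ge3$.}
Take
\[
\Gamma=\frac A{N^2}\,w+\frac\alpha\lambda\,e^{\lambda tJ}\,\tilde a\,e^{-\lambda tJ}.
\]
Since $J$ commutes with $X$ and $w$, the phase $\lambda t$ disappears from $W$ and $\beta$ when they are read in the frame rotating with $e^{NzX}e^{\lambda tJ}$. In that frame they are smooth functions of $(t,1/\lambda)$ up to $\lambda=\infty$. Their values at $\lambda=\infty$ are smooth functions of $(t,1/N)$ up to $N=\infty$, where
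\[
W=W_\infty,\qquad\beta=\beta_0-\ell\alpha a .
\]
So, as $\lambda\to\infty$ and then $N\to\infty$, the right side of \eqref{ode} converges uniformly to its value on this pair.

Now let $\alpha_0\to0$. The terms without $W_\infty$ converge to their values for $\Gamma=0$. The terms of degree at least two in $W_\infty$ vanish.

The remaining terms of $\Theta_j$ and $S_j$ have the form $W_\infty\gamma^i\beta^l$. Because $W_\infty$ contains the factor $\mathbf e\otimes\mathbf e$, we may replace $\beta_0$ by $b_0\gamma$ in them and expand in powers of $\alpha a$:
\begin{itemize}
\item the powers below $k$ have zero trace, by \eqref{alg} and \eqref{wa};
\item the powers above $k$ are $O(\alpha_0)$ in $C^1(\mathcal I)$;
\item the $k$-th power contributes a constant multiple of $b_0^{\,l-k}\,\mathcal U$.
\end{itemize}
For $j<k$ the total contribution is $O(\eta^k)$. Since $\delta$ is comparable to $\eta$ on $\mathcal I$, this gives \eqref{goal1} for $\hat g$.

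For $j=k$, the terms with $l>k$ contribute $O(\eta^{k+1})$. The terms linear in $W$ and of degree exactly $k$ in $\beta$ are
\[
-\binom{k-1}2W\gamma^{k-3}\beta^k\ \text{ in }\Theta_k,\qquad
W\gamma^{k-2}\beta^k-\binom{k-2}2W\gamma^{k-3}\beta^k\ \text{ in }S_k .
\]
By \eqref{alg}, $\langle W_\infty\gamma^{k-3}(-\ell\alpha a)^k\rangle=\mathcal U$. Up to $O(\eta^{k+1})$, these terms therefore contribute
\[
-\binom{k-1}2(\partial_t+d)\,\mathcal U+\Big(n-2k-\binom{k-2}2\Big)\mathcal U
\]
to \eqref{ode}. Since $\partial_t\delta^k=-n\delta^k$, formula \eqref{U} shows that this equals
\[
c_k\delta^k\Big((n-k-2)v-\binom{k-1}2\partial_tv+O(\eta)\Big).
\]
Choose $\alpha_0$, $N$ and $\lambda$ in turn so that each passage to the limit costs less than $\eta^{k+1}$. Then \eqref{goal1} and \eqref{goal2} hold for $\hat g$.

\smallskip
\emph{Step 3: the model for $k=2$.}
When $n=5$ there is no room for $J$, so for $k=2$ we use correctors instead. With $s=\lambda t$, take
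\[
\Gamma=\Big(\frac A{N^2}+\frac{f_1(t,s)}\lambda+\frac{f_2(t,s)}{\lambda^2}\Big)w+\frac{\alpha\sin s}\lambda\,a .
\]
The functions $f_1$ and $f_2$ will be $2\pi$-periodic in $s$ with mean zero, and supported in $\operatorname{supp}\varphi_1$. A bar denotes the mean in $s$. In this case
\[
\Theta_2=2W\beta+\gamma\beta^2-\tfrac13\beta^3,\qquad
S_2=W^2+2W\beta+W\beta^2+\gamma\beta^2+\tfrac13\gamma\beta^3-\tfrac1{12}\beta^4 .
\]

Regard $t$ and $s$ as independent variables. In the frame rotating with $e^{NzX}$, both $W$ and $\beta$ are then smooth in $(t,s,1/\lambda)$. At $\lambda=\infty$ we have $\langle\Theta_2\rangle=\Phi(t,\alpha\cos s,\partial_sf_1)$, where $\Phi$ is a polynomial in its last two arguments whose coefficients are smooth in $(t,1/N)$.

At $N=\infty$ we have $W=W_\infty$ and $\beta=\beta_0-\ell(\xi_1a+\xi_2w)$. Using \eqref{wa} and $\langle w^2\rangle=-2$, we get
\[
\Phi(t,\xi_1,\xi_2)=\Phi_0(t)+16\,\ell A\gamma_{zz}^{-1}\,\xi_2+\Pi(t,\xi_1,\xi_2).
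\]
Here $\Phi_0$ is the value for $\Gamma=0$, and $\Pi=O(\xi_1^2+\xi_2^2)$ does not depend on $A$.

Near $\operatorname{supp}\varphi_1$ the coefficient $A$ is of order $\alpha_0^{-2}$. By the contraction principle there is a unique small function $\xi_2(t,s)$ of mean zero for which $\Phi(t,\alpha\cos s,\xi_2)$ is independent of $s$. Call the resulting value $\Psi(t)$. Then
\[
\xi_2=O(\alpha_0^4),\qquad\Psi=\Phi_0+O(\alpha_0^2)\quad\text{in }C^1(\mathcal I).
\]
By the implicit function theorem this solution persists for large $N$ and depends smoothly on $(t,x,1/N)$. It vanishes where $\alpha=0$. We define $f_1$ by $\partial_sf_1=\xi_2$.

For finite $\lambda$ we now have
\[
\langle\Theta_2\rangle=\Psi(t)+\lambda^{-1}\big(\Psi_1(t,s)+\Phi_{\xi_2}\,\partial_sf_2\big)+\lambda^{-2}\Psi_2(t,s,1/\lambda),
\]
where $\Psi_1$ and $\Psi_2$ are smooth and $\Psi_1$ does not involve $f_2$. Let $\mathcal S(t,s)$ be the value of $\langle S_2\rangle$ at $\lambda=\infty$. Near $\operatorname{supp}\varphi_1$ we have $\Phi_{\xi_2}>0$, so we can define $f_2$ by
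\[
\Psi_1+\Phi_{\xi_2}\,\partial_sf_2=C(t)-\ell^{-1}\int_0^s(\mathcal S-\bar{\mathcal S})\,ds',
\]
with $C(t)$ chosen so that $\partial_sf_2$ has mean zero. Off $\operatorname{supp}\varphi_1$ we have $\Psi_1=0$ and $\mathcal S=\bar{\mathcal S}$, so $f_2=0$ there. With this choice \eqref{ode} becomes
\[
\langle\tR^2\rangle=\ell(\partial_t+d)\Psi+\bar{\mathcal S}+O(\lambda^{-1}).
\]

At $N=\infty$ we have $A\xi_2=O(\alpha_0^2)$. By \eqref{wa}, $\mathcal S$ then differs from its value for $\Gamma=0$ by $(n-4)\,\mathcal U\cos^2s+O(\alpha_0^2)$. Together with \eqref{U}, this proves \eqref{goal2} for $\hat g$.

For $j=1$, the function $\langle\Theta_1\rangle=d(1-\ell)$ does not depend on $\Gamma$. Moreover $\langle S_1\rangle=\langle W+\beta+\frac12\beta^2\rangle$ tends to its value for $\Gamma=0$ in the same iterated limit. This proves \eqref{goal1} for $\hat g$.

\smallskip
\emph{Step 4: transplanting the model to the sphere.}
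Each component of $U$ is contractible, so $\mathbf e^\perp$ has a smooth orthonormal frame over $U$. Use it to identify $\mathbf e^\perp$ with $\R^{d-1}$. Let $\Gamma(t,x)$ be the curve constructed above at the point $x$, with the frequency $N$ replaced by $N|\nabla x_2|(x)$. This is permissible because $|\nabla x_2|$ is bounded above and away from zero on $\operatorname{supp}\chi_2$. Define $\Lambda_1\mathbf e=0$ and, on $\mathbf e^\perp$,
\[
\Lambda_1=e^{\theta X}\,\Gamma(t,x)\,e^{-\theta X},\qquad\theta=Ne^Tx_2 .
\]
Extend $\Lambda_1$ by zero outside $\mathcal I\times\operatorname{supp}\chi_2$.

Take any sequence $T\to\infty$ and any sequence of points of $\S^d$. Centre normal coordinates at these points, adapted to the frame where it is defined, and dilate them by $e^T$. Pass to a subsequence along which the points converge and their phases converge modulo $2\pi$. Then $g[\Lambda_0+\Lambda_1]$ converges smoothly on compact subsets of $\mathcal I\times\R^d$ to the model \eqref{hom} at the limit point, up to a translation in $z$. Outside $\operatorname{supp}\chi_2$ this model has $\Gamma=0$. It follows that \eqref{goal1} and \eqref{goal2} hold for $g$, uniformly on $\mathcal I\times\S^d$, once $T$ is large.

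Finally, $\Gamma$, $N\Gamma$ and $\partial_t\Gamma$ tend to zero in the iterated limit. We may therefore assume that they are all smaller than $\eta$, which gives the $C^1$ bound.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $g=g[\Lambda_0+\Lambda_1]$, with $\Lambda_1$ given by Proposition \ref{raise}. We choose $\eta$ small and then $T$ large. These choices can be made uniformly in $\vartheta\in[0,2]$, because $\vartheta$ affects only the region $t\ge L+6$.

For $t\le-1$, that is, for $\rho\le e^{T-1}$, we have $g=g_m$. This region contains $\mathcal C$ when $T$ is large. For $t\ge-1$, both $g$ and $g_m$ are within $O(\eta)$ of $b$ in $C^1$. This proves (1) and the completeness of $g$.

We check (3) in three regions.
\begin{itemize}
\item For $t\le0$ the metric is rotationally symmetric, and $\rho^n\psi^j=(2\mathfrak m)^j\rho^{n-j\tau}$ is nondecreasing for $j\le k$. So $\tL_j\ge0$ by \eqref{radial}.
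\item On $\mathcal I\times\S^d$, Proposition \ref{raise} and Lemma \ref{profile} give $\tL_j>0$ for all $j\le k$ when $\eta$ is small, since $L$ is fixed.
\item For $t\ge L+6$ we have $\Lambda_1=0$, $v=0$ and $\delta+\rho^{-2}\le(\eta+e^{-2T})e^{-2t}$. Lemmas \ref{back} and \ref{profile} again give $\tL_j>0$ for all $j\le k$.
\end{itemize}

Since $\Lambda_0+\Lambda_1$ is traceless, the coordinate spheres have mean curvature $d\sqrt{\kappa^2-\psi}$. This is positive away from $\partial M_m$, which proves (4).

The field $\Lambda_1$ has compact support. So Lemma \ref{masslem} gives (2), together with $\mathcal M_k(V_i)=0$ and $\mathcal M_k(V_0)=\eta^ke^{nT}\mathfrak a(\vartheta)$. By \eqref{sign}, for large $T$ we have
\[
\eta^ke^{nT}\mathfrak a(0)<\mu<\eta^ke^{nT}\mathfrak a(2).
\]
The function $\mathfrak a$ is continuous, so some $\vartheta\in(0,2)$ gives $\mathcal M_k(V_0)=\mu$. This proves (5) and completes the proof. \qed

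\end{document}
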